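\documentclass{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{conventions}{Conventions}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\LL}{\mathbb L}
\newcommand{\A}{\mathfrak A}
\newcommand{\cO}{\mathscr O}
\newcommand{\qr}[1]{\langle #1\rangle}
\newcommand{\st}{\mathrm{st}}
\numberwithin{equation}{section}
\begin{document}

\title[A stringy quantum ring]{Invariance of Quantum Rings under Flops of Singular Varieties:\\ A stringy quantum ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We attach to every projective klt pair a rational combination of local algebras, its \emph{stringy quantum ring}. For a manifold this is the list of local factors of the generic big quantum ring. It is preserved by $K$-equivalence, so all minimal models in a birational class share it, whatever their dimension and singularities.

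As an application we restrict the singular locus of a variety that is $K$-equivalent to a manifold, including cases where the stringy $E$-function gives no restriction. The invariant is virtual: we do not construct Gromov--Witten invariants of singular varieties.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Overview}
Two $\Q$-Gorenstein projective varieties are \emph{$K$-equivalent} if their canonical divisors have the same pullback to a common resolution. Ruan and Wang conjectured that $K$-equivalent manifolds have the same quantum ring after analytic continuation \cite{Ruan,Wang}. Lee, Lin and Wang proved this for ordinary flops of splitting type \cite{LLW1,LLW2}, and with Qu for all ordinary flops \cite{LLQW}. McLean compared the small quantum rings of birational Calabi--Yau manifolds \cite{McLean}.

One purpose of such results is to compare birational minimal models. These are usually singular, and even the flop of a manifold can be singular (\S\ref{ex-flop}). In that case one side of the comparison has no quantum ring. This paper extends a part of the structure, the isomorphism types of the local factors of the generic quantum ring, to all klt pairs, and proves that the extension is invariant.

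The result falls well short of the main open problems of the subject. It gives no Frobenius manifold for a singular variety and no explicit analytic continuation. It says nothing about Wang's conjecture on Chow motives or about derived equivalence. The proofs are short deductions from the decomposition theorems of Iritani \cite{Iritani} and Iritani--Koto \cite{IK}.

\begin{conventions}
Varieties are over $\C$, and a manifold is a smooth projective variety. We write $H(X)=H^*(X,\C)$. Curve classes are taken modulo torsion. Algebras are finite dimensional and supercommutative. The quantum product is taken on all of $H(X)$, at parameters of even degree. The class of $\mathbb A^1$ in $K_0(\mathrm{Var}_\C)$ is $\LL$.
\end{conventions}

\subsection{Outline of the contents}

\subsubsection{The stringy quantum ring}
Let $\A$ be the set of \emph{types} of local algebras, that is, isomorphism classes up to extension of an algebraically closed ground field containing $\C$. The generic big quantum ring of a manifold $X$ is a product of local algebras. Let $\qr X\in\Z[\A]$ be the sum of their types (\S\ref{s:generic}).

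Let $(Z,\Delta)$ be a projective klt pair and $\phi:Y\to Z$ a projective log resolution. Write
\[
K_Y+\sum_i(1-A_i)E_i=\phi^*(K_Z+\Delta),\qquad E_I=\bigcap_{i\in I}E_i,\qquad E_\emptyset=Y.
\]
The log discrepancies $A_i$ are positive. Set
\begin{equation}\label{e:def}
\qr{Z,\Delta}_\st:=\sum_I\qr{E_I}\prod_{i\in I}\Big(\frac1{A_i}-1\Big)\in\Q[\A],
\end{equation}
and $\qr Z_\st=\qr{Z,0}_\st$.

\begin{theorem}[Quantum invariance]\label{t:main}
The class \eqref{e:def} does not depend on the resolution. Moreover:
\begin{itemize}
\item[(1)] $\qr X_\st=\qr X$ for a manifold $X$.
\item[(2)] Crepant birational projective klt pairs have the same class. In particular, so do $K$-equivalent log terminal varieties and birational minimal models.
\item[(3)] $\qr{P(V)}_\st=r\qr Z_\st$ for a vector bundle $V$ of rank $r$ on a log terminal projective variety $Z$.
\end{itemize}
\end{theorem}

Part (3) is a quantum Leray--Hirsch theorem over a singular base. Parts (1) and (2) compute $\qr X$ from a resolution of any singular flop of $X$.

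\subsubsection{Singular loci of flops of manifolds}
The coefficients of $\qr X$ are nonnegative integers, while those of $\qr Z_\st$ need not be. This obstructs the existence of a smooth model.

\begin{theorem}\label{t:sing}
Let $Z$ be a log terminal projective variety that is $K$-equivalent to a manifold. Suppose that the exceptional locus of a projective resolution $Y\to Z$ is a smooth prime divisor $E$, with log discrepancy $A$ and smooth image $S\subset Z$. Then every coefficient of $\qr E$ is divisible by $A$. In particular:
\begin{itemize}
\item[(1)] Suppose that $E\to S$ is Zariski locally trivial, that its fiber $F$ is paved by affine spaces, and that $A\nmid\chi(F)$. Then $K_S$ is not nef.
\item[(2)] Suppose that $Z$ has transversal ordinary double points of dimension $2k\ge4$ along $S$, and that $Y=\mathrm{Bl}_SZ$. Then $S$ contains a rational curve.
\end{itemize}
\end{theorem}

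In \S\ref{s:ex} we give two sixfolds with the same transversal singularity and the same stringy $E$-function, namely that of $P^3\times P^3$. The first is the flop of a manifold. The second is not $K$-equivalent to any manifold.

\begin{remark}
The idea of listing the pieces of the quantum ring and adding them under blow-ups is due to Katzarkov, Kontsevich, Pantev and Yu \cite{KKPY}. Our types are a coarse form of their atoms, and no novelty is claimed for Proposition~\ref{p:measure}. For two manifolds, Theorem~\ref{t:main}(2) already follows from that proposition and Wang's relation $[P][X]=[P][X']$, with $P$ a product of projective spaces \cite[\S3.3]{Wang}. Formula \eqref{e:def} is modeled on Batyrev's stringy Euler number \cite{Batyrev}, and checking such formulas by weak factorization is standard. The contribution here is the singular case and its application.
\end{remark}

\section{Generic quantum rings}\label{s:generic}

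\subsection{Types}
Consider pairs $(\Omega,B)$, where $\Omega\supset\C$ is an algebraically closed field and $B$ is a local $\Omega$-algebra. Two pairs have the same \emph{type} if the fields embed over $\C$ into a common field over which the algebras become isomorphic. This is an equivalence relation, because two extensions of a field embed over it into a third. Every type is defined over a field of finite transcendence degree over $\C$, so the types form a set $\A$.

For an algebra $B$ over a field $k\supset\C$, let $\qr B\in\Z[\A]$ be the sum of the types of the local factors of $B\otimes_k\bar k$. It is additive under direct products and unchanged by extensions of $k$.

Let $V$ be a connected manifold. Write $\tau=\tau_0+\tau_2+\tau'\in H^{\mathrm{ev}}(V)$, where $\tau'$ has degree at least $4$. By the string and divisor equations, the structure constants of $*_\tau$ are series
\begin{equation}\label{e:series}
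\sum_{\beta\in NE(V)}f_\beta(\tau')\,x^\beta,\qquad x^\beta:=Q^\beta e^{\tau_2.\beta}.
\end{equation}
Give $x^\beta$ the degree $c_1(V).\beta$, and a coordinate on $H^{2j}(V)$ the degree $1-j$. Each structure constant is homogeneous, so each $f_\beta$ is a polynomial.

Let $R_V$ be the ring of finite sums of homogeneous series \eqref{e:series}. It is a domain, as one sees from the terms of least degree with respect to an ample class.

\begin{definition}
$\qr V:=\qr{H(V)\otimes\operatorname{Frac}R_V,\,*}$. For a disconnected manifold we sum over the components, and $\qr\emptyset=0$.
\end{definition}

\begin{lemma}\label{l:nef}
If $V$ is connected and $K_V$ is nef, then $\qr V$ is a single type, with coefficient one.
\end{lemma}

\begin{proof}
All the variables in \eqref{e:series} have degree at most zero. Hence $H^i*H^j\subset H^{\ge i+j}\otimes R_V$. The classes of positive degree therefore span a nilpotent ideal of codimension one.
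\end{proof}

\subsection{The decomposition theorems}
Let $X$ be a connected manifold and $r\ge2$. Let $\pi:M\to X$ be one of the following:
\begin{itemize}
\item the blow-up along a connected submanifold $C$ of codimension $r$, in which case $(V_1,\dots,V_r):=(X,C,\dots,C)$;
\item the projectivization of a vector bundle of rank $r$, in which case $V_1=\dots=V_r:=X$.
\end{itemize}
Let $\iota_j:V_j\to X$ be the inclusion. For a suitable positive integer $s$, put $K=\C(\!(q^{-1/s})\!)$ and $R=K[\![t]\!][\![Q]\!]$. Here $t$ denotes linear coordinates on $H^{\mathrm{ev}}(M)$ and $Q$ is the Novikov variable of $X$. The ring $R$ is a domain.

We use the following form of the results of \cite{Iritani,IK}. It is obtained by setting the odd parameters to zero and passing from the graded completions used there to $R$.

\begin{theorem}[{\cite[Theorem 1.1, Corollary 1.2]{Iritani}, \cite{IK}}]\label{t:dec}
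There are monomial substitutions
\[
Q_M^\beta\mapsto q^{a(\beta)}Q^{\pi_*\beta},\qquad Q_{V_j}^\beta\mapsto q^{a_j(\beta)}Q^{\iota_{j*}\beta},
\]
the first of them injective on curve classes, and elements $\sigma_j\in H^{\mathrm{ev}}(V_j)\otimes R$, with these properties:
\begin{itemize}
\item[(a)] At $Q=t=0$, the $H^2$-component of $\sigma_j$ has complex coefficients.
\item[(b)] At $Q=t=0$, the Jacobian of $t\mapsto(\sigma_1,\dots,\sigma_r)$ is invertible.
\item[(c)] There is an isomorphism of $R$-algebras
\[
(H(M)\otimes R,*_t)\cong\prod_{j=1}^r(H(V_j)\otimes R,*_{\sigma_j}).
\]
\end{itemize}
\end{theorem}

Property (a) follows from the homogeneity of $\sigma_j$, since $q$ has positive degree. The positivity condition on the vector bundle in \cite{IK} can always be met by twisting with a line bundle.

The substitution for $V_j$ may identify distinct curve classes. We must check that $\sigma_j$ is nevertheless a generic parameter.

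\begin{lemma}\label{l:generic}
The homomorphisms $R_M\to R$ and $R_{V_j}\to R$ given by $\tau=t$ and $\tau=\sigma_j$ are injective.
\end{lemma}

\begin{proof}
In a homogeneous series for $M$, the class $\pi_*\beta$ and the monomial in $\tau'$ determine $\beta$, because a line in a fiber of $\pi$ has positive $c_1$-degree. So the first map is defined. After setting $t_2=0$, it takes distinct monomials to distinct monomials, so it is injective.

Now fix $V=V_j$ and drop the index $j$. An ample class $\omega$ on $X$ restricts to an ample class on $V$. Together with (a), this shows that the substitution converges. Let $f=\sum f_\beta x^\beta\ne0$. Choose $\beta_0$ of least $\omega$-degree with $f_{\beta_0}\ne0$, and put $\gamma=\iota_*\beta_0$. Write
\[
\sigma|_{Q=0}=c+u(t),\qquad u(0)=0.
\]
By the minimality of the degree, the coefficient of $Q^\gamma$ in the image of $f$ is $G(u(t))$, where
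\[
G(u)=\sum_{\iota_*\beta=\gamma}q^{a(\beta)}e^{c_2.\beta}\,f_\beta(c'+u')\,e^{u_2.\beta}\in K[\![u]\!].
\]
This sum is finite. Distinct exponentials $e^{u_2.\beta}$ are linearly independent over $K[u']$, so $G\ne0$. By (b), the components of $u(t)$ are part of a system of formal coordinates on $K[\![t]\!]$. Hence $G(u(t))\ne0$.
\end{proof}

Thus every algebra in Theorem~\ref{t:dec}(c), taken over $\operatorname{Frac}R$, is a field extension of the corresponding generic quantum ring. We obtain
\begin{equation}\label{e:dec}
\qr{\mathrm{Bl}_CX}=\qr X+(r-1)\qr C,\qquad\qr{P_X(V)}=r\qr X .
\end{equation}

\begin{proposition}\label{p:measure}
There is a unique additive map $\mu:K_0(\mathrm{Var}_\C)\to\Z[\A]$ with $\mu[X]=\qr X$ for all manifolds $X$. It satisfies $\mu(\LL x)=\mu(x)$. Hence, if $T\to B$ is Zariski locally trivial and the class of its fiber is a polynomial $p(\LL)$, then $\mu[T]=p(1)\,\mu[B]$.
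\end{proposition}

\begin{proof}
By Bittner's theorem \cite{Bittner}, the group $K_0(\mathrm{Var}_\C)$ is generated by manifolds, with relations $[\emptyset]=0$ and $[\mathrm{Bl}_CX]-[E]=[X]-[C]$, where $E$ is the exceptional divisor. In codimension at least two, $\qr{\ }$ satisfies these relations by \eqref{e:dec}. In codimension zero or one it satisfies them trivially. The identity $\qr{X\times P^1}=2\qr X$ gives $\mu(\LL[X])=\mu[X]$ on generators. Finally, $[T]=p(\LL)[B]$.
\end{proof}

\section{Invariance under $K$-equivalence}

\subsection{One blow-up}
Let $Y$ be a manifold and $D=\sum(1-A_i)E_i$ a $\Q$-divisor, with $\bigcup E_i$ a simple normal crossing divisor and all $A_i>0$. Put $E_I^\circ=E_I\setminus\bigcup_{j\notin I}E_j$ and
\begin{equation}\label{e:open}
\Sigma(Y,D):=\sum_I\frac{\mu[E_I^\circ]}{\prod_{i\in I}A_i}.
\end{equation}
Since $[E_I]=\sum_{J\supset I}[E_J^\circ]$, this equals the right side of \eqref{e:def}. Adding components with $A_i=1$ does not change it.

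\begin{lemma}\label{l:blowup}
Let $\pi:Y'\to Y$ be the blow-up of a connected submanifold $C$ having normal crossings with $\bigcup E_i$. Define $D'$ by $K_{Y'}+D'=\pi^*(K_Y+D)$. Then $\Sigma(Y',D')=\Sigma(Y,D)$.
\end{lemma}

\begin{proof}
We may assume that $C$ has codimension $c\ge2$. Let $E_1,\dots,E_k$ be the components that contain $C$. The new divisor has log discrepancy
\[
A_0=A_1+\dots+A_k+c-k>0.
\]
Nothing changes away from $C$, so fix a stratum $B=C\cap E_J^\circ$.

Over $B$, the map $\pi$ is a Zariski locally trivial $P^{c-1}$-bundle. The strict transforms of $E_1,\dots,E_k$ cut out $k$ coordinate hyperplanes in each fiber. The strict transforms of the other $E_j$, $j\in J$, contain the whole fiber.

For $I\subset\{1,\dots,k\}$, let $T_I\subset P^{c-1}$ be the set of points lying on exactly the hyperplanes indexed by $I$. Then
\[
T_I\cong
\begin{cases}
P^{c-k-1},&|I|=k,\\
\mathbb G_m^{\,k-|I|-1}\times\mathbb A^{c-k},&|I|<k,
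\end{cases}
\]
where $P^{-1}=\emptyset$. At $\LL=1$, the class of $T_I$ is $c-k$ if $|I|=k$, is $1$ if $|I|=k-1$, and is $0$ otherwise. By Proposition~\ref{p:measure}, the strata over $B$ contribute
\[
\frac{\mu[B]}{\prod_{j\in J}A_j}\cdot\frac{(c-k)+A_1+\dots+A_k}{A_0}
=\frac{\mu[B]}{\prod_{j\in J}A_j}
\]
to $\Sigma(Y',D')$. This is the contribution of $B$ to $\Sigma(Y,D)$.
\end{proof}

\subsection{Proof of Theorem \ref{t:main}}
Let $Y_1$ and $Y_2$ be two log resolutions of $(Z,\Delta)$. Choose a dense open set $U\subset Z$ over which both are isomorphisms and on which both boundaries vanish.

By Hironaka's principalization theorem, we can make each $Y_a\setminus U$ a simple normal crossing divisor. This uses blow-ups whose centers lie outside $U$ and have normal crossings with the boundary at each stage. By Lemma~\ref{l:blowup}, these blow-ups do not change $\Sigma$.

The weak factorization theorem \cite[Theorem 0.3.1]{AKMW} joins the two resulting compactifications of $U$ by blow-ups and blow-downs with smooth centers. At each step the complement of $U$ is a simple normal crossing divisor, and the center has normal crossings with it. Every intermediate variety is projective over one of the two ends. It therefore maps to $Z$ and carries the crepant pullback of $K_Z+\Delta$. Lemma~\ref{l:blowup} applies at each step, so \eqref{e:def} is independent of the resolution.

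For (1), take $Y=X$.

For (2), two crepant birational pairs have a common log resolution on which they induce the same boundary, so \eqref{e:def} is the same sum for both. Birational minimal models are $K$-equivalent by the negativity lemma; see \cite[\S2.1]{Wang}.

For (3), the projectivization of $\phi^*V$ is a log resolution of $P(V)$ with the same log discrepancies. Its strata are the projective bundles over the $E_I$, and \eqref{e:dec} multiplies each term of \eqref{e:def} by $r$.
\qed

\section{Singular loci of flops of manifolds}

For $x\in\Z[\A]$, let $\ell(x)$ be the sum of its coefficients. Thus $\ell\qr V$ is the number of local factors of the generic quantum ring of $V$.

A quadric bundle need not be Zariski locally trivial, so Proposition~\ref{p:measure} does not compute its class. The next lemma will be enough.

\begin{lemma}\label{l:quadric}
Let $S$ be a connected manifold without rational curves. Let $p:E\to S$ be a smooth projective morphism whose fibers are quadrics of dimension $2k-1\ge3$. Then $\ell\qr E=2k$.
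\end{lemma}

\begin{proof}
Let $F$ be a fiber. The ring $H(F)$ has dimension $2k$ and is generated by the restriction of an ample class. By the Leray--Hirsch theorem, restriction $H(E)\to H(F)$ is surjective, with kernel
\[
J=p^*H^{>0}(S)\cup H(E).
\]

Every genus zero stable map to $E$ lies in a fiber, so the maps $p\circ\mathrm{ev}_i$ all agree. An insertion $p^*a$ can therefore be moved from one marking to another. The string equation then gives $p^*a*b=p^*a\cup b$. It follows that $J$ spans a nilpotent ideal of the quantum ring.

The normal bundle of $F$ is trivial. So the virtual class of genus zero stable maps to $F$ is the Gysin restriction of that for $E$ to a point of $S$. Hence the quotient of the quantum ring by $J$ is the quantum ring of $F$ at the parameter $\tau|_F$.

At $\tau'=0$ this quotient is the small quantum ring
\[
\C(x)[h]/(h^{2k}-4xh),
\]
where $x$ is the variable of a line. This algebra is reduced. The discriminant of the trace form of the quotient is therefore a nonzero element of $R_E$. So the generic quotient has $2k$ local factors, and dividing by a nilpotent ideal does not change their number.
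\end{proof}

\begin{proof}[Proof of Theorem \ref{t:sing}]
Let $X$ be a manifold $K$-equivalent to $Z$. The number $A$ is also the log discrepancy of $E$ over $X$, so it is a positive integer. By Theorem~\ref{t:main},
\begin{equation}\label{e:one}
\qr X=\qr Y-\qr E+\frac1A\qr E.
\end{equation}
Since $\Z[\A]$ is free on $\A$, every coefficient of $\qr E$ is divisible by $A$.

In case (1), Proposition~\ref{p:measure} gives $\qr E=\chi(F)\qr S$. If $K_S$ were nef, Lemma~\ref{l:nef} would give $A\mid\chi(F)$, contrary to the hypothesis.

In case (2), $E\to S$ is a smooth family of quadrics of dimension $2k-1$, and $A=2k-1\ge3$. If $S$ contained no rational curve, Lemma~\ref{l:quadric} would give $(2k-1)\mid2k$, which is false.
\end{proof}

\section{Examples}\label{s:ex}

Let $Q^3\subset P^4$ be a smooth quadric, and let $\mathbf 1\in\A$ be the type of $\C$. Its quantum ring is generically reduced, as in the proof of Lemma~\ref{l:quadric}, so $\qr{Q^3}=4\cdot\mathbf 1$.

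\subsection{A singular flop of a manifold}\label{ex-flop}
Set
\[
X=P_{Q^3}\big(\cO(-1)^{\oplus3}\oplus\cO\big),\qquad
Y=P_{Q^3\times P^2}\big(\cO(-1,-1)\oplus\cO\big).
\]
Then $Y$ is the blow-up of $X$ along the zero section $Q^3$. The exceptional divisor $E=Q^3\times P^2$ has log discrepancy $3$.

Contract $E$ in the other direction, onto $P^2$. The result is the hypersurface
\[
Z\subset P_{P^2}\big(\cO(-1)^{\oplus5}\oplus\cO\big)
\]
defined by the equation of $Q^3$. It has transversal fourfold ordinary double points along $S=P^2$, and $E$ again has log discrepancy $3$. So $X$ and $Z$ are $K$-equivalent.

Here $\qr Y=24\cdot\mathbf 1$ and $\qr E=12\cdot\mathbf 1$. Hence
\[
\qr Z_\st=(24-12+4)\cdot\mathbf 1=16\cdot\mathbf 1=\qr X,
\]
in agreement with \eqref{e:one}. With $w=uv$, the stringy $E$-function of $Z$ is
\[
E(X)=(1+w+w^2+w^3)^2.
\]

\subsection{The same stringy Hodge numbers without a smooth model}
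Let $S$ be a fake projective plane \cite{Mumford}. It has the Hodge numbers of $P^2$. Being a ball quotient, it contains no rational curve. So $\qr S$ is the type $\alpha$ of $\C[h]/(h^3)$.

Let $\widehat Q\subset P^5$ be the projective cone over $Q^3$, and put $Z'=S\times\widehat Q$. Like $Z$, this is a Gorenstein terminal sixfold with transversal fourfold ordinary double points along a surface.

The smooth locus of $\widehat Q$ is a line bundle over $Q^3$. Batyrev's formula therefore gives
\begin{align*}
E_\st(Z')&=(1+w+w^2)(1+w+w^2+w^3)\Big(w+\frac{w-1}{w^3-1}\Big)\\
&=(1+w+w^2+w^3)^2=E_\st(Z).
\end{align*}
On the other hand, \eqref{e:open} gives
\[
\qr{Z'}_\st=\Big(4+\frac43\Big)\alpha=\frac{16}3\,\alpha .
\]
So $Z'$ is not $K$-equivalent to any manifold, although its stringy Hodge numbers are those of one. By Theorem~\ref{t:sing}(2), the same conclusion holds for every projective sixfold whose singular locus is a fake projective plane with this transversal singularity.

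The fractional coefficient also shows that $\qr{\ }_\st$ cannot in general be the class of an actual algebra.

\end{document}
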